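\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\heat}{(\partial_t-\Delta)}

\begin{document}
\title[A pointwise proof of the cylindrical estimates]{A pointwise proof of the cylindrical estimates for mean curvature flow in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the cylindrical estimates of Langford and Nguyen for quadratically pinched mean curvature flow in the sphere, using only the weak maximum principle. After a gradient term is added, the pinching function satisfies a Riccati inequality, and can then be compared with two explicit barriers. No integral estimate or compactness argument is required. The proof also gives a logarithmic rate, constants independent of the initial area, and a gradient estimate.
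\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Fix integers $n\ge2$ and $1\le m\le\lceil\frac n2\rceil$, and put
\[
\delta:=\min\left\{\tfrac n2,\tfrac{2(n-1)}3\right\}.
\]
We consider mean curvature flows of closed hypersurfaces in the sphere $\mathbb S^{n+1}_K$ of curvature $K>0$ whose second fundamental form $A$ and mean curvature $H$ initially satisfy
\begin{equation}\label{eq:strict}
|A|^2<\frac{H^2}{n-r}+2rK\,,\qquad r=\min\{m,\delta\}\,.
\end{equation}
The case $m=1$ is due to Huisken \cite{Hu87}, and the case $m=2$ to Langford and Nguyen \cite{LNsurgery}. For general $m$, Langford and Nguyen \cite[Theorem 3.1]{LN} showed that the positive part of $|A|^2-\frac1{n-m+1}H^2$ becomes negligible at high curvature and at late times. Our purpose is to give an elementary proof of this \emph{cylindrical estimate}.

Two methods have been used for such estimates. The first, introduced in \cite{Hu84} and followed in \cite{LN}, combines a Poincar\'e-type inequality, $L^p$-estimates and Stampacchia iteration (see \cite{Cheng} for a recent version). The second, in the spirit of White \cite{Wh03}, is due in the quadratically pinched setting to Nguyen \cite{Ng18} and is outlined for the sphere in \cite[Remark 4.3]{LN} (see also \cite{Chow}). It begins with a gradient estimate, proceeds to higher derivative estimates, extracts a blow-up limit, and identifies the limit by the strong maximum principle.

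We need only the first computation of the second method, namely the evolution of $|\nabla A|^2/W$, where $W\simeq H^2+K$ is a pinching quantity. This computation goes back to Huisken and Sinestrari \cite[Theorem 6.1]{HuSi09} (cf.\ \cite[Section 3]{Ng18}), where the good term $-|\nabla^2A|^2$ is spent entirely on cross terms. Our observation is that a fraction of it can be kept, and that by the Ricci identity this fraction bounds the pinching function \emph{pointwise}. Commutation identities are used in integrated form for the same purpose in \cite{Hu84,BH17,L17,LN}. Sums of gradient and pinching terms appear in \cite{Ha82,Hu84}, where they yield gradient estimates once improved pinching is known; here such a sum proves the improvement itself. The resulting logarithmic rate resembles the Hamilton--Ivey estimate for Ricci flow \cite{Ha95,Iv93}.

\section{Preserved curvature conditions}

By parabolic rescaling, we take $K=1$ in all computations.

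\subsection{Quadratic curvature condition}
Along mean curvature flow in $\mathbb S^{n+1}_1$ we have the standard formulae (see \cite{Hu87} and \cite[(2.11)--(2.13)]{LNsurgery})
\begin{align}
\heat H^2&=-2|\nabla H|^2+2(|A|^2+n)H^2\,,\label{eq:H}\\
\heat|A|^2&=-2|\nabla A|^2+2(|A|^2-n)|A|^2+4H^2\,,\label{eq:A}\\
\heat|\nabla A|^2&\le-2|\nabla^2A|^2+c_n(|A|^2+1)|\nabla A|^2\,.\label{eq:DA}
\end{align}
We also have $|\nabla H|^2\le\frac{n+2}3|\nabla A|^2$, by the Codazzi equation \cite[Lemma 2.2]{Hu84}. Apart from the Gauss equation and the Ricci identity, these are the only geometric facts that we quote.

Introduce the linear operator
\[
\LL u:=\heat u-2(|A|^2-n)u
\]
and, for $r\in[0,\delta]$, set
\[
Q_r:=|A|^2-\frac{H^2}{n-r}\,,\quad G_r:=2r-Q_r\,,\quad \beta_r:=2-\frac{2(n+2)}{3(n-r)}\,.
\]
Note that $\beta_r$ decreases with $r$ and is positive for $r<\delta$.

\begin{lemma}[Cf.\ {\cite[Theorem 2.1]{LN}}]\label{lem:QG}
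For every $r\in[0,\delta]$,
\[
\LL Q_r\le-\beta_r|\nabla A|^2\quad\text{and}\quad \LL G_r\ge\beta_r|\nabla A|^2+4rG_r\,.
\]
In particular, the condition $G_r\ge0$ is preserved on closed solutions.
\end{lemma}
\begin{proof}
By \eqref{eq:H} and \eqref{eq:A},
\[
\LL Q_r=-2|\nabla A|^2+\frac{2|\nabla H|^2}{n-r}-\frac{4rH^2}{n-r}\le-\beta_r|\nabla A|^2-\frac{4rH^2}{n-r}\,,
\]
which gives the first inequality. Since $\frac{H^2}{n-r}=G_r-2r+|A|^2$, it also gives
\begin{align*}
\LL G_r&\ge-4r(|A|^2-n)+\beta_r|\nabla A|^2+4r(G_r-2r+|A|^2)\\
&=\beta_r|\nabla A|^2+4rG_r+4r(n-2r)\,,
\end{align*}
and $n-2r\ge0$. The last assertion is the maximum principle.
\end{proof}

\subsection{A class of hypersurfaces}
Let $\Theta<\infty$, and let $\alpha\in(0,1)$ satisfy $m-\alpha<\delta$. We write $\mathcal C^n_m(K,\alpha,\Theta)$ for the class of closed immersed hypersurfaces of $\mathbb S_K^{n+1}$ with
\begin{equation}\label{eq:pinching}
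|A|^2\le\frac{H^2}{n-m+\alpha}+2(m-\alpha)K
\end{equation}
and $H^2\le\Theta K$. This is the class $\mathcal C^n_m(K,\alpha,V,\Theta)$ of \cite{LN} with the area bound $V$ omitted. By compactness, a closed hypersurface satisfying \eqref{eq:strict} belongs to one of these classes.

From now on, $X:\M^n\times[0,T)\to\mathbb S^{n+1}_K$ is a mean curvature flow starting in $\mathcal C^n_m(K,\alpha,\Theta)$. The letters $c$ and $C$ denote positive constants which depend only on $n$, $m$ and $\alpha$, and may change from line to line.

By Lemma \ref{lem:QG}, the inequality \eqref{eq:pinching}, which says that $G_{m-\alpha}\ge0$, holds at all times. Put $s:=\frac12(m-\alpha+\delta)\in(m-\alpha,\delta)$. Then
\[
G_s\ge G_s-G_{m-\alpha}\ge c(H^2+1)\quad\text{and}\quad |A|^2\le C(H^2+1)\,.
\]
So we can fix $N=N(n,m,\alpha)\ge1$ such that $W:=NG_s$ satisfies
\begin{equation}\label{eq:W}
8+H^2+|A|^2\le W\le C(H^2+1)\,.
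\end{equation}
The function to be estimated is
\[
f:=Q_{m-1}=|A|^2-\frac{H^2}{n-m+1}\,.
\]
Since $m-1<s$ and $4s\ge2\delta$, Lemma \ref{lem:QG} yields, with $\beta:=\beta_s>0$,
\begin{equation}\label{eq:fW}
\LL f\le-\beta|\nabla A|^2\quad\text{and}\quad\LL W\ge\beta|\nabla A|^2+2\delta W\,.
\end{equation}

The bound $\Theta$ is used only for a short time. By \eqref{eq:A} and $H^2\le n|A|^2$, the function $y:=|A|^2+n$ satisfies $\heat y\le2y^2$. Initially $y\le y_0:=\frac{\Theta}{n-m+\alpha}+2(m-\alpha)+n$, so $y\le2y_0$ for $t\le t_0:=\frac1{4y_0}$. Hence there is $W_0=W_0(n,m,\alpha,\Theta)$ such that
\begin{equation}\label{eq:short}
W\le W_0\quad\text{whenever}\quad t\le t_0\,.
\end{equation}

\section{Cylindrical estimates}

\begin{theorem}[Cylindrical estimates (cf.\ {\cite[Theorem 3.1]{LN}})]\label{thm:main}
There are constants $\varepsilon=\varepsilon(n,\alpha)>0$ and $\Lambda=\Lambda(n,\alpha,\Theta)\ge1$ such that every mean curvature flow $X:\M^n\times[0,T)\to\mathbb S_K^{n+1}$ starting in $\mathcal C^n_m(K,\alpha,\Theta)$ satisfies
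\begin{multline}\label{eq:main}
|A|^2-\frac{H^2}{n-m+1}+\frac{\varepsilon Kt}{1+Kt}\,\frac{|\nabla A|^2}{H^2+K}\\
\le\Lambda(H^2+K)\min\left\{\ee^{-2\delta Kt},\frac1{\log(2+H^2/K)}\right\}
\end{multline}
in $\M^n\times[0,T)$. In particular, for every $\eta>0$,
\begin{equation}\label{eq:cyl}
|A|^2-\frac{H^2}{n-m+1}\le\eta H^2+C_\eta K\ee^{-2\delta Kt}\,,\qquad C_\eta:=2\Lambda\ee^{2\Lambda/\eta}\,.
\end{equation}
\end{theorem}

Inequality \eqref{eq:cyl} is the estimate of Langford and Nguyen, for their full range of $n$, $m$ and $\alpha$. Here the decay rate $\delta$ depends only on $n$, and $C_\eta$ is explicit in $\eta$ and independent of the area. Since $m$ takes finitely many values for each $n$, we may allow the constants to depend on $m$ in the proof.

We begin by bounding $f$ in terms of the Hessian of $A$. The reason for such a bound is that, when $\nabla^2A$ is small relative to $|A|^3$, the principal curvatures are close to those of a cylinder, and the pinching condition excludes the cylinders on which $f>0$.

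\begin{lemma}\label{lem:hessian}
There is $C_0=C_0(n,m,\alpha)$ such that
\[
f\le C_0\left(1+\frac{|\nabla^2A|}{\sqrt W}\right).
\]
\end{lemma}
\begin{proof}
At a given point, let $\lambda_1,\dots,\lambda_n$ be the principal curvatures and let $\kappa$ be one of largest modulus. As $f\le n\kappa^2$, we may assume that $|\kappa|\ge1$, so that $W\le C\kappa^2$. It then suffices to show that $f\le CE$, where
\[
E:=2+\frac{2|\nabla^2A|}{|\kappa|}\,.
\]
In an orthonormal principal frame, the Ricci identity and the Gauss equation give
\[
|\lambda_i-\lambda_j|\,|1+\lambda_i\lambda_j|=|\nabla_i\nabla_jA_{ij}-\nabla_j\nabla_iA_{ij}|\le2|\nabla^2A|\,.
\]
Taking $\lambda_j=\kappa$, dividing by $|\kappa|$ and using $|\lambda_i-\kappa|\le2|\kappa|$, we find that $|\lambda_i|\,|\lambda_i-\kappa|\le E$ for each $i$. One of these two factors is at least $|\kappa|/2$, so $\lambda_i$ lies within $2E/|\kappa|$ of $0$ or of $\kappa$.

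Round each $\lambda_i$ to the nearer of $0$ and $\kappa$, and let $\ell\ge1$ be the number rounded to $\kappa$. All the numbers involved have modulus at most $|\kappa|$, so $|A|^2$ and $H^2$ differ from $\ell\kappa^2$ and $\ell^2\kappa^2$, respectively, by at most $CE$. Thus
\[
\left|Q_r-\ell\left(1-\frac{\ell}{n-r}\right)\kappa^2\right|\le CE\quad\text{for}\quad r\in[0,\delta]\,.
\]
If $\ell\ge n-m+1$, the choice $r=m-1$ gives $f\le CE$. Otherwise $\ell\le n-m$, and the choice $r=m-\alpha$ gives, by \eqref{eq:pinching},
\[
\frac\alpha n\kappa^2\le Q_{m-\alpha}+CE\le2(m-\alpha)+CE\le CE\,.
\]
So $f\le n\kappa^2\le CE$ in this case too.
\end{proof}

The Hessian of $A$ enters through the evolution of
\[
P:=\frac{|\nabla A|^2}{W}\,.
\]

\begin{lemma}\label{lem:P}
We have
\[
\LL P\le C|\nabla A|^2-c\left(\frac{|\nabla^2A|^2}{W}+P^2\right).
\]
\end{lemma}
\begin{proof}
Set $B:=W^{-1}\nabla W\otimes\nabla A$. The quotient rule reads
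\[
\heat P=\frac{\heat|\nabla A|^2-P\,\heat W+4\langle\nabla^2A,B\rangle-2|B|^2}{W}\,.
\]
By \eqref{eq:fW}, $\heat W\ge\beta|\nabla A|^2-2nW$. Inserting this and \eqref{eq:DA}, and completing the square, we obtain
\[
\LL P\le-\frac2W|\nabla^2A-B|^2-\beta P^2+\big(c_n(|A|^2+1)+4n\big)P\,.
\]
The last term is at most $C|\nabla A|^2$ by \eqref{eq:W}. Moreover, the definition of $W$ gives $|\nabla W|^2\le C|A|^2|\nabla A|^2\le CW|\nabla A|^2$. Hence $|B|^2\le CWP^2$, and
\[
\frac{|\nabla^2A|^2}{W}+P^2\le\frac2W|\nabla^2A-B|^2+CP^2\,.
\]
The two displayed inequalities prove the lemma.
\end{proof}

The error $C|\nabla A|^2$ can be absorbed by the good term in the evolution of $f$. We include the weight $\tau(t):=\frac t{1+t}$ so that no initial bound for $\nabla A$ is needed.

\begin{proposition}\label{prop:riccati}
There are $\varepsilon_0>0$ and $\gamma>0$, depending only on $n$, $m$ and $\alpha$, such that $F:=f+\varepsilon_0\tau P$ satisfies
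\begin{equation}\label{eq:riccati}
\LL F\le-\gamma\tau\,(F-C_0)_+^2\,.
\end{equation}
\end{proposition}
\begin{proof}
Since $0\le\tau\le1$ and $\tau'P\le|\nabla A|^2$, \eqref{eq:fW} and Lemma \ref{lem:P} give
\[
\LL F\le(C\varepsilon_0-\beta)|\nabla A|^2-c\,\varepsilon_0\tau\left(\frac{|\nabla^2A|^2}{W}+P^2\right).
\]
Fix $\varepsilon_0\in(0,1]$ so that the first term is nonpositive. By Lemma \ref{lem:hessian}, $F-C_0\le C_0|\nabla^2A|/\sqrt W+P$, so the final bracket is at least $c(F-C_0)_+^2$.
\end{proof}

It remains to compare $F$ with two barriers.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:fW} and \eqref{eq:riccati}, $\LL F\le0\le\LL(\ee^{-2\delta t}W)$, while $F=f\le W$ at $t=0$. The maximum principle therefore gives
\begin{equation}\label{eq:first}
F\le\ee^{-2\delta t}W\,.
\end{equation}

Next, let $\phi(w):=w/\log w$. On $[8,\infty)\subset[\ee^2,\infty)$ this function is increasing, concave and greater than $1$, and $\phi-w\phi'=\phi^2/w$. Since $\LL W\ge0$ and $|A|^2\le W$,
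\begin{equation}\label{eq:phi}
\LL\big(\phi(W)\big)=\phi'\LL W-\phi''|\nabla W|^2-2(|A|^2-n)\frac{\phi^2}{W}\ge-2\phi(W)^2\,.
\end{equation}
Choose
\[
\Lambda_0>\max\left\{\log W_0,\;2C_0,\;\frac8{\gamma\tau(t_0)}\right\}.
\]
We claim that
\begin{equation}\label{eq:second}
F<\Phi:=\frac{\Lambda_0W}{\log W}\,.
\end{equation}
This holds for $t\le t_0$ by \eqref{eq:short} and \eqref{eq:first}. If it fails later, consider a point at which $F=\Phi$ for the first time. There $\LL(F-\Phi)\ge0$ and $\tau\ge\tau(t_0)$. Also $F-C_0\ge\Phi/2$, because $\Phi\ge\Lambda_0>2C_0$. So \eqref{eq:riccati} and \eqref{eq:phi} give
\[
0\le\LL F-\LL\Phi\le\left(-\frac{\gamma\tau(t_0)}4+\frac2{\Lambda_0}\right)\Phi^2<0\,,
\]
a contradiction. In view of \eqref{eq:W}, the inequalities \eqref{eq:first} and \eqref{eq:second} prove \eqref{eq:main}.

Finally, denote the right hand side of \eqref{eq:main} by $R$, and let $\eta>0$. Where $H^2+1>2\ee^{2\Lambda/\eta}$, we have $H^2>1$ and $\log(2+H^2)>2\Lambda/\eta$, so that $R\le\eta H^2$. At all other points, $H^2+1\le C_\eta$ and $R\le C_\eta\ee^{-2\delta t}$. This proves \eqref{eq:cyl}.
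\end{proof}

\section{Derivative estimates}

In \cite[Theorem 4.2]{LN}, a gradient estimate is deduced from the cylindrical estimate by a further application of the maximum principle. An estimate of the same form is already contained in \eqref{eq:main}.

\begin{corollary}[Gradient estimate (cf.\ \cite{HuSi09,LN})]
In the setting of Theorem \ref{thm:main}, for every $\eta>0$,
\begin{multline*}
\frac{\varepsilon Kt}{1+Kt}|\nabla A|^2\le\left[\left(\tfrac1{n-m+1}+\eta\right)H^2-|A|^2\right](H^2+K)\\
+C_\eta^2K^2\ee^{-2\delta Kt}
\end{multline*}
in $\M^n\times[0,T)$.
\end{corollary}
\begin{proof}
With $K=1$, \eqref{eq:main} says that $\varepsilon\tau|\nabla A|^2\le(H^2+1)(R-f)$. As we have just seen, at each point either $R\le\eta H^2$ or $(H^2+1)R\le C_\eta^2\ee^{-2\delta t}$.
\end{proof}

\end{document}
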